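\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Uh}{\widehat U}
\newcommand{\dWr}{\mathcal W\mathrm r}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lc}{,\dots,}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}

\title{Orthogonal Complements and Duality for Trigonometric\\ Gaudin and Dynamical Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
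We give a short proof of Uvarov's theorem [\textit{SIGMA} \textbf{18} (2022), 081, arXiv:2202.06405] that the quotient difference operator, combined with the bispectral duality, matches the Bethe eigenvalues of the trigonometric Gaudin and dynamical Hamiltonians on polynomials in $kn$ anticommuting variables. We show that the quotient construction is the orthogonal complement for a symmetric bilinear form on the kernel of a difference operator with constant coefficients. Its effect on degrees and discrete exponents is then a dimension count. The relation between the eigenvalues follows by applying an additive residue to one product of pseudo-difference operators. Non-reduced data are included.
\end{abstract}

\section{Introduction}

\noindent\textbf{1.1.}
Let $T$ be the shift $f(x)\mapsto f(x+1)$, and let $U$ be a vector space spanned by finitely many quasi-exponentials $\alpha^xr(x)$, where $\alpha\in\C^*$ and $r$ is a polynomial. The monic difference operator $S_U$ of order $\dim U$ that kills $U$ is a right factor of an operator with constant coefficients:
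\[
P(T)=\check S_US_U .
\]
Uvarov \cite{U} built a space of solutions for the formal conjugate of the \emph{quotient difference operator} $\check S_U$. Its reflection under $x\mapsto-x$ is denoted by $\fT_1(U)$. The degrees and the discrete exponents of $U$ are encoded by partitions, and he proved that $\fT_1$ conjugates all of them.

\medskip\noindent\textbf{1.2.}
The bispectral duality $\fT_3$ of Mukhin, Tarasov and Varchenko \cite{MTV2} takes a space $V$ of quasi-polynomials $u^zq(u)$ to a space of quasi-exponentials. Put $W=\fT_1(\fT_3(V))$. For suitable $V$, the Bethe ansatz attaches to $V$ an eigenvector of the trigonometric Gaudin Hamiltonians of $\gl_k$, with eigenvalues $h_i^V$. It attaches to $W$ an eigenvector of the trigonometric dynamical Hamiltonians of $\gl_n$, with eigenvalues $g_i^W$. The main theorem of \cite{U} is the equality
\begin{equation}\label{main}
h_i^V=-g_i^W,\qquad i=1\lc n.
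\end{equation}
It says that the map $V\mapsto W$ realizes the $(\gl_k,\gl_n)$-duality of the two families of Hamiltonians. We reprove \eqref{main} together with the results on $\fT_1$ on which it rests.

\medskip\noindent\textbf{1.3.}
The proof has two steps. First, the quasi-exponential kernel of $P(T)$ carries a symmetric bilinear form for which
\[
\fT_1(U)=U^\perp .
\]
The flag of vanishing at $z,z+1,\dots$ is dual to the flag of vanishing at $1-z,2-z,\dots$, and the flags given by degree are self-dual. Hence all partitions get conjugated. This replaces four ingredients of \cite[Section~2 and Appendix~A]{U}: an identity for Wronskians of Wronskians, the evaluation of two families of confluent determinants, an analysis of minors that gives an inequality between partitions, and a second version of the theory, with left shifts, that gives the opposite inequality.

Second, the factorization of $P(T)$ turns into a product formula for pseudo-difference operators. A certain residue $\chi_i$ is additive on products. It equals $g_i^W$ on one factor, $h_i^V$ on the other, and zero on the product. This replaces the comparison of coefficients of three operators in \cite[Section~6.6]{U}, and no separate eigenvalue computation is needed for non-reduced data.

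We take from the literature only the results that give \eqref{main} its meaning. These are the existence of $\fT_3$ (Theorem~\ref{bisp}) and the Bethe ansatz formulas for the eigenvalues in terms of Bethe roots (Theorems~\ref{BAG} and~\ref{BAX}). All three are inputs in \cite{U} as well.

\medskip\noindent\textbf{1.4.}
Our tools have the following precedents. For differential operators, Zettl \cite{Z} described factorizations through solutions of the equation and of its adjoint, using the Lagrange bilinear form. Our formula \eqref{lagrange} is a discrete Lagrange identity. For spaces of polynomials and ordinary exponents, Grassmann duality under an invariant pairing is well known, see \cite{K} and \cite[Section~5.3.1]{KP}. For periodic difference equations it underlies the combinatorial Gale transform \cite{MOST,Kr}, whose resemblance to the quotient operator was noted in \cite{TU1}. Section~\ref{sec3} follows \cite[Section~5]{U} in shorter notation, and its pattern goes back to Wilson's involutions \cite{W}. Residues of the shape $\chi_i$ occur in \cite[Section~4.3]{TU1} and in \cite{U}. What we add is the systematic use of their additivity.

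For commuting variables, Feigin, Rybnikov and Uvarov \cite{FRU} recently proved the duality of the full Bethe algebras of the trigonometric Gaudin model and the XXX chain. For the theorem considered here, we know of no earlier proof other than that of \cite{U}.

\medskip\noindent\textbf{1.5. Summary of the results.}
\begin{enumerate}\itemsep=0pt
\item Theorem~\ref{perp} identifies $\fT_1(U)$ with $U^\perp$ and finds its fundamental operator, degrees and discrete exponents. It contains \cite[Theorem~2.16]{U}.
\item Theorem~\ref{inverse} shows that the fundamental pseudo-difference operators of $V$ and $W$ are mutually inverse. This is \cite[Theorem~5.2]{U}.
\item Corollary~\ref{T2} treats the quotient differential operator. This is \cite[Theorem~3.5]{U}, with one convention corrected, see Remark~\ref{convention}.
\item Theorem~\ref{mainthm} is the equality \eqref{main}. It covers \cite[Theorems~6.12 and~6.17]{U}.
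\end{enumerate}

\noindent\textbf{1.6. Plan of the paper.}
Section~\ref{sec2} deals with $\fT_1$, Section~\ref{sec3} with its composition with $\fT_3$, and Section~\ref{sec4} with the Hamiltonians. Appendix~\ref{app} recalls textbook facts on the operator with a given kernel.

\section{Quotient difference operator}\label{sec2}

\subsection{Spaces of quasi-exponentials with difference data}\label{data}

We write $\lambda'$ for the conjugate of a partition $\lambda$ and $|\lambda|$ for its size. If $\lambda$ has at most $d$ nonzero parts, put $J_d(\lambda)=\{d+\lambda_i-i\mid i=1\lc d\}$. For a subset $J$ of $\{0\lc N-1\}$, put $J^\vee=\{N-1-j\mid 0\le j<N,\ j\notin J\}$. Then, as is well known,
\begin{equation}\label{conj}
J_d(\lambda)^\vee=J_{N-d}(\lambda').
\end{equation}
Indeed, both sides are subsets of $\{0\lc N-1\}$ with $N-d$ elements. An element of $J_d(\lambda)$ and an element of $J_{N-d}(\lambda')$ add up to $N+(\lambda_i-a)+(\lambda'_a-i)$. This is never $N-1$, since the two brackets are both nonnegative or both negative.

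Fix distinct $\alpha_1\lc\alpha_n\in\C^*$, values of their logarithms, and nonzero partitions $\mu^{(1)}\lc\mu^{(n)}$. A bar denotes a sequence, as in $\bar\alpha$ and $\bar\mu$, and operations on sequences are performed termwise. Put $n_i=(\mu^{(i)})'_1$. Let $\cE(\bar\alpha,\bar\mu)$ be the set of spaces $U=\bigoplus_iU_i$, where $U_i\subset\alpha_i^x\C[x]$ and the degrees of the polynomials occurring in $U_i$ form the set $J_{n_i}(\mu^{(i)})$.

The \emph{discrete order} of $f$ at $z\in\C$ is the least integer $j\ge0$ with $f(z+j)\ne0$. The \emph{discrete exponents} of $U$ at $z$ are the discrete orders of its nonzero elements. Take $z_1\lc z_k\in\C$ distinct modulo $\Z$, and nonzero partitions $\lambda^{(1)}\lc\lambda^{(k)}$ with $\sum_a|\lambda^{(a)}|=\sum_i|\mu^{(i)}|$. The set $\cE(\bar\alpha,\bar\mu;\bar z,\bar\lambda)$ consists of those $U\in\cE(\bar\alpha,\bar\mu)$ whose discrete exponents at each $z_a$ form the set $J_{\dim U}(\lambda^{(a)})$.

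Let $U\in\cE(\bar\alpha,\bar\mu)$ and $d=\dim U$. Put
\[
p_i=n_i+\mu^{(i)}_1,\qquad P(u)=\prod_{i=1}^n(u-\alpha_i)^{p_i},\qquad N=\deg P,\qquad \Uh_i=\alpha_i^x\,\C[x]_{<p_i}.
\]
Then $U$ lies in $\Uh=\bigoplus_i\Uh_i$. The space $\Uh$ is stable under all translations of $x$. Restriction to $z+\Z$ identifies it with the space of solutions of the recurrence $P(T)f=0$. So for every $z\in\C$,
\begin{equation}\label{initial}
\Uh\to\C^N,\quad f\mapsto\bigl(f(z)\lc f(z+N-1)\bigr),\quad\text{is an isomorphism.}
\end{equation}
Equivalently, the discrete Wronskian $\dWr(f_1\lc f_N)=\det(T^{j-1}f_i)$ of a basis of $\Uh$ has no zeros.

By Appendix~\ref{app}, each subspace $X\subset\Uh$ is killed by a unique monic difference operator $S_X$ of order $\dim X$, its \emph{fundamental operator}, and $P(T)=\check S_US_U$ with $\check S_U$ monic of order $N-d$. Choose the basis of $\Uh$ so that $f_1\lc f_d$ span $U$, and put
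\begin{equation}\label{phi}
\phi_a=T\left(\frac{\dWr(f_1\lc f_{a-1},f_{a+1}\lc f_N)}{\dWr(f_1\lc f_N)}\right).
\end{equation}
By the definition in \cite{U}, the space $\fT_1(U)$ is spanned by $\phi_{d+1}(-x)\lc\phi_N(-x)$.

We will use the involutive antiautomorphism
\[
\Bigl(\sum_jb_j(x)T^j\Bigr)^\ddagger=\sum_jT^jb_j(-x)
\]
of the algebra of difference operators. It is the formal conjugation $\sum_jb_j(x)T^j\mapsto\sum_jT^{-j}b_j(x)$ followed by the change of variable $x\mapsto-x$.

\subsection{A bilinear form}

Let $\gamma\in\Uh$ be the function with
\[
\gamma(1)=\dots=\gamma(N-1)=0,\qquad\gamma(N)=1,
\]
and put $\gamma_y(x)=\gamma(x+y)$ for $y\in\C$. The functions $\gamma,T\gamma\lc T^{N-1}\gamma$ have distinct discrete orders at $1$, so they form a basis of $\Uh$. Given $f,g\in\Uh$, write $f=a(T)\gamma$ and $g=b(T)\gamma$ with polynomials $a,b$, and set
\begin{equation}\label{form}
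\langle f,g\rangle=\bigl(a(T)b(T)\gamma\bigr)(0)=\bigl(a(T)g\bigr)(0)=\bigl(b(T)f\bigr)(0).
\end{equation}
The last two expressions show that the choice of $a$ and $b$ does not matter. The form is symmetric, and $T$ is self-adjoint. The last expression also gives
\begin{equation}\label{repr}
\langle\gamma_y,g\rangle=\bigl(b(T)\gamma\bigr)(y)=g(y),\qquad y\in\C.
\end{equation}
In particular, the form is nondegenerate.

\subsection{The quotient operator and the orthogonal complement}

\begin{thm}\label{perp}
Let $U\in\cE(\bar\alpha,\bar\mu)$, and let $W=U^\perp\subset\Uh$. Then:
\begin{enumerate}\itemsep=0pt
\item[$1.$] $W=\fT_1(U)$.
\item[$2.$] $\check S_U^\ddagger=S_W$, that is, $P(T)=S_W^\ddagger S_U$.
\item[$3.$] If $U$ has discrete exponents $J_d(\lambda)$ at $z\in\C$, then $W$ has discrete exponents $J_{N-d}(\lambda')$ at $1-z$.
\item[$4.$] $W\in\cE(\bar\alpha,\bar\mu')$.
\end{enumerate}
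In particular, $\fT_1$ maps $\cE(\bar\alpha,\bar\mu;\bar z,\bar\lambda)$ to $\cE(\bar\alpha,\bar\mu';1-\bar z,\bar\lambda')$.
\end{thm}

\begin{proof}
1. Let $g\in\Uh$. By \eqref{initial}, there is a unique operator $L_g=\sum_{j=0}^{N-1}c_j(x)T^j$ that sends each $f\in\Uh$ to the constant function $\langle f,g\rangle$. Evaluating $L_g\gamma_{1-y}$ at $x=y$ and using \eqref{repr}, we find
\begin{equation}\label{top}
c_{N-1}(y)=g(1-y).
\end{equation}
Let $f^1\lc f^N$ be the basis dual to $f_1\lc f_N$. For $g=f^a$, Cramer's rule applied to the equations $L_gf_b=\delta_{ab}$ gives $Tc_{N-1}=\pm\phi_a$. So $\phi_a(-x)=\pm f^a(x)$ by \eqref{top}, and $f^{d+1}\lc f^N$ span $U^\perp$.

\smallskip
2. For every $g\in\Uh$,
\begin{equation}\label{lagrange}
(T-1)L_g=g(-x)P(T),
\end{equation}
because the difference of the two sides kills $\Uh$ and, by \eqref{top}, has order less than $N$. If $g\in W$, then $L_g$ kills $U$, so $L_g=CS_U$ for some operator $C$. Cancel $S_U$ in \eqref{lagrange} and apply $\ddagger$. This gives the operator identity
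\[
C^\ddagger(T-1)=\check S_U^\ddagger\circ g(x).
\]
Applying it to the constant function $1$ shows that $\check S_U^\ddagger$ kills $g$. Since $\check S_U^\ddagger$ is monic of order $\dim W$, it equals $S_W$.

\smallskip
3. We first recall Grassmann duality. Let $F^0\supset\dots\supset F^N=0$ be a complete flag in an $N$-dimensional space with a nondegenerate symmetric form, and let $\widetilde F^j=(F^{N-j})^\perp$ be the dual flag. Call $j$ a \emph{jump} of a subspace $X$ for $F$ if $X\cap F^j\ne X\cap F^{j+1}$. We have
\[
\dim\bigl(X^\perp\cap\widetilde F^{N-j}\bigr)=N-\dim(X+F^j)=j-\dim X+\dim(X\cap F^j).
\]
Comparing this equality for $j$ and $j+1$, we obtain:
\begin{equation}\label{jumps}
\text{if $X$ has the set of jumps $J$ for $F$, then $X^\perp$ has the set of jumps $J^\vee$ for $\widetilde F$.}
\end{equation}

Let $F^j(z)\subset\Uh$ consist of the functions vanishing at $z\lc z+j-1$. This is a complete flag by \eqref{initial}, and the jumps for it are the discrete exponents at $z$. By \eqref{repr}, the space $F^j(z)^\perp$ is spanned by $\gamma_z\lc\gamma_{z+j-1}$. These functions lie in $F^{N-j}(1-z)$, since
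\[
\gamma_{z+s}(1-z+t)=\gamma(1+s+t)=0,\qquad 0\le s<j,\quad 0\le t<N-j.
\]
Both spaces have dimension $j$, so $F^j(z)^\perp=F^{N-j}(1-z)$. Now apply \eqref{jumps} and \eqref{conj}.

\smallskip
4. The spaces $\Uh_i$ are the generalized eigenspaces of the self-adjoint operator $T$, so they are mutually orthogonal. Hence $W=\bigoplus_iW_i$, where $W_i$ is the orthogonal complement of $U_i$ in $\Uh_i$. The flag
\[
\alpha_i^x\,\C[x]_{<p_i-j}=(T-\alpha_i)^j\,\Uh_i=\ker\,(T-\alpha_i)^{p_i-j}\big|_{\Uh_i},\qquad j=0\lc p_i,
\]
is self-dual, because the kernel of a self-adjoint operator is the orthogonal complement of its image. The reflection $j\mapsto p_i-1-j$ turns jumps for this flag into degrees, and it commutes with $J\mapsto J^\vee$. So \eqref{jumps} and \eqref{conj}, with $p_i$ in place of $N$, show that the degrees in $W_i$ form the set $J_{p_i-n_i}\bigl((\mu^{(i)})'\bigr)$. As $p_i-n_i=\mu^{(i)}_1$, this is the claim.
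\end{proof}

\begin{exmp}
Let $U$ be spanned by $\alpha^x(x-z)$. Then $P(T)=(T-\alpha)^2$, $\gamma=\alpha^{x-2}(x-1)$, and $U=\C\gamma_{1-z}$. By \eqref{repr}, the space $U^\perp$ consists of the functions in $\Uh$ vanishing at $1-z$, so it is spanned by $\alpha^x(x-1+z)$. Part~2 reads
\[
(T-\alpha)^2=\Bigl(T-\alpha\,\frac{x-z}{x+1-z}\Bigr)\Bigl(T-\alpha\,\frac{x+1-z}{x-z}\Bigr).
\]
\end{exmp}

\section{Bispectral duality and pseudo-difference operators}\label{sec3}

\subsection{Spaces of quasi-polynomials}

We use the variable $u$ for quasi-polynomials and put $\theta=u\,d/du$. Let $\bar z,\bar\lambda,\bar\alpha,\bar\mu$ be as in Section~\ref{data}, and let $d_a=(\lambda^{(a)})'_1$. The \emph{exponents} of a space of functions at a point are the orders of vanishing of its nonzero elements. The set $\cP(\bar z,\bar\lambda;\bar\alpha,\bar\mu)$ consists of the spaces $V=\bigoplus_au^{z_a}V_a$, $V_a\subset\C[u]$, with the following properties:
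\begin{itemize}\itemsep=0pt
\item $V_a$ has degrees $J_{d_a}(\lambda^{(a)})$, and its exponents at $0$ are $0\lc d_a-1$;
\item $V$ has exponents $J_{\dim V}(\mu^{(i)})$ at $\alpha_i$, and $0\lc\dim V-1$ at all other points of $\C^*$.
\end{itemize}
Let $D_V=\theta^{\dim V}+\cdots$ be the differential operator with kernel $V$. Its coefficients are rational in $u$. (It is $u^{\dim V}$ times the operator denoted by $D_V$ in \cite{U}.) For such $V$, and for $U\in\cE(\bar\alpha,\bar\mu)$, put
\[
q_V(s)=\prod_{a=1}^k\ \prod_{j\in J_{d_a}(\lambda^{(a)})}(s-z_a-j),\qquad p_U(u)=\prod_{i=1}^n(u-\alpha_i)^{\dim U_i}.
\]

The map $\fT_3$ is defined by the following result. It comes from \cite[Theorems~4.1, 4.2 and their proofs]{MTV2}, and we quote it in the form used in \cite[Section~4]{U}.

\begin{thm}[Mukhin, Tarasov, Varchenko]\label{bisp}
There is a bijection
\[
\fT_3\colon\ \cP(\bar z,\bar\lambda;\bar\alpha,\bar\mu)\to\cE(\bar\alpha,\bar\mu;\bar z+\bar\lambda'_1,\bar\lambda)
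\]
with the following property. If $U=\fT_3(V)$, then $p_U(u)D_V=\sum b_{rs}u^r\theta^s$ and $q_V(x)S_U=\sum b_{rs}x^sT^r$ for one and the same finite collection of complex numbers $b_{rs}$, $r,s\ge0$.
\end{thm}

\subsection{Algebra of pseudo-difference operators}

Let $\Psi$ be the algebra of formal series $\sum_{s\le s_0}\sum_{r\le r_0}c_{sr}x^sT^r$ with complex coefficients, where $T^rx^s=(x+r)^sT^r$. Rational functions of $x$ or of $T$ are regarded as elements of $\Psi$ by expansion at infinity. Lexicographically leading terms multiply, so $\Psi$ has no zero divisors. The antiautomorphism $\ddagger$ extends to $\Psi$ term by term.

Since $[\theta,u]=u$ and $[-x,T]=T$, we can view differential operators with rational coefficients as elements of $\Psi$ by setting
\begin{equation}\label{ident}
u=T,\qquad\theta=-x.
\end{equation}
Then $u^\ddagger=u$ and $\theta^\ddagger=-\theta$. The \emph{fundamental pseudo-difference operators} of $U$ and $V$ are
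\[
\cS_U=S_U\,p_U(T)^{-1},\qquad\cS_V=D_V\,q_V(\theta)^{-1}.
\]

\begin{thm}\label{inverse}
Let $V\in\cP(\bar z,\bar\lambda;\bar\alpha,\bar\mu)$ and $W=\fT_1(\fT_3(V))$. Then $\cS_W=\cS_V^{-1}$.
\end{thm}

\begin{proof}
Let $U=\fT_3(V)$. The property defining $\fT_3$ says that $q_V(x)S_U=D_V^\ddagger\,p_U(T)$, that is,
\begin{equation}\label{T3}
\cS_{\fT_3(V)}=\cS_V^\ddagger.
\end{equation}
Since $P=p_Wp_U$, part~2 of Theorem~\ref{perp} says that $\cS_W^\ddagger\cS_U=1$. Applying $\ddagger$ gives $\cS_V\cS_W=1$. In an algebra without zero divisors, a one-sided inverse is two-sided.
\end{proof}

\subsection{Quotient differential operator}

This subsection is not used later. Put $N_a=d_a+\lambda^{(a)}_1$. The operator $\widehat D=\prod_a\prod_{j=0}^{N_a-1}(\theta-z_a-j)$ kills $V$, so $\widehat D=\check D_VD_V$ for a unique $\check D_V$. Put $\fT_2=\fT_3^{-1}\fT_1\fT_3$.

\begin{cor}\label{T2}
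The kernel of $\check D_V^\ddagger$ is $\fT_2(V)$, and it belongs to $\cP(1-\bar z-\bar\lambda'_1-\bar\lambda_1,\bar\lambda';\bar\alpha,\bar\mu')$.
\end{cor}

\begin{proof}
The data of $\widetilde V=\fT_2(V)$ are given by Theorems~\ref{perp} and~\ref{bisp}. By \eqref{conj}, we have $q_{\widetilde V}(-\theta)q_V(\theta)=\pm\widehat D$. By \eqref{T3} and Theorem~\ref{inverse}, we have $\cS_{\widetilde V}^\ddagger\cS_V=1$. Therefore $D_{\widetilde V}^\ddagger D_V=\pm\widehat D$, and $\check D_V^\ddagger=\pm D_{\widetilde V}$.
\end{proof}

\begin{rem}\label{convention}
In \cite[Theorem~3.5]{U}, this statement is printed with the conjugation $\dagger$ that fixes $u$ and negates $d/du$, while the proof given there uses $\ddagger$. The two are related by $D^\dagger=u^{-1}D^\ddagger u$. So the kernel of $\check D_V^\dagger$ is $u^{-1}\fT_2(V)$, and its data begin with $-\bar z-\bar\lambda'_1-\bar\lambda_1$. For $V=\C\,u^z(u-\alpha)$, the kernels of $\check D_V^\ddagger$ and $\check D_V^\dagger$ are spanned by $u^{-z-1}(u-\alpha)$ and $u^{-z-2}(u-\alpha)$, respectively.
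\end{rem}

\section{Duality for trigonometric Gaudin and dynamical Hamiltonians}\label{sec4}

\subsection{The Hamiltonians}

Let $\mathfrak P_{kn}$ be the exterior algebra on generators $\xi_{ai}$, $1\le a\le k$, $1\le i\le n$, with left derivations $\partial_{ai}$. Put
\[
e_{ab}^{(i)}=\xi_{ai}\partial_{bi},\qquad e_{ab}=\sum_ie_{ab}^{(i)},\qquad
\tilde e_{ij}^{(a)}=\xi_{ai}\partial_{aj},\qquad\tilde e_{ij}=\sum_a\tilde e_{ij}^{(a)},
\]
and $\Omega_{ij}=\frac12\sum_ae_{aa}^{(i)}e_{aa}^{(j)}+\sum_{a<b}e_{ab}^{(i)}e_{ba}^{(j)}$. The trigonometric Gaudin and dynamical Hamiltonians act on $\mathfrak P_{kn}$ as
\begin{align*}
H_i(\bar\alpha,\bar z)&=\sum_a\Bigl(z_a-\frac{e_{aa}}2\Bigr)e_{aa}^{(i)}+\sum_{j\ne i}\frac{\alpha_i\Omega_{ij}+\alpha_j\Omega_{ji}}{\alpha_i-\alpha_j},\\
G_i(\bar z,\bar\alpha)&=-\frac{\tilde e_{ii}^{\,2}}2+\sum_az_a\tilde e_{ii}^{(a)}+\sum_{j\ne i}\frac{\alpha_j(\tilde e_{ij}\tilde e_{ji}-\tilde e_{ii})}{\alpha_i-\alpha_j}+\sum_j\sum_{a<b}\tilde e_{ij}^{(a)}\tilde e_{ji}^{(b)}.
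\end{align*}
They preserve the subspace $\mathfrak P_{kn}[\boldsymbol l,\boldsymbol m]$ on which $e_{aa}=l_a$ and $\tilde e_{ii}=m_i$ for all $a,i$. Fix $\boldsymbol l,\boldsymbol m$ for which this subspace is nonzero. Then $0\le l_a\le n$, $0\le m_i\le k$, and $\sum_al_a=\sum_im_i$. As before, the $z_a$ are distinct modulo $\Z$, and the $\alpha_i$ are distinct and nonzero.

\subsection{The spaces $V$ and $W$ for reduced and non-reduced data}\label{VW}

Let $V$ be a space with a basis $u^{z_a}q_a(u)$, $a=1\lc k$, where $q_a$ is a polynomial of degree $l_a$ and $q_a(0)\ne0$. Assume that its exponents at $\alpha_i$ are
\[
J_k(1^{m_i})=\{0\lc k\}\setminus\{k-m_i\},
\]
and that they are $0\lc k-1$ at all other points of $\C^*$. The data are \emph{reduced} if all $l_a$ and $m_i$ are positive. In that case $V\in\cP(\bar z,\bar\lambda;\bar\alpha,\bar\mu)$ with $\lambda^{(a)}=(l_a)$ and $\mu^{(i)}=(1^{m_i})$, and $W=\fT_1(\fT_3(V))$. In general, $W$ is defined as in \cite[Section~6.7]{U}:
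\begin{gather*}
V^\red=\prod_{a:\,l_a=0}(\theta-z_a)\,V,\qquad W^\red=\fT_1\bigl(\fT_3(V^\red)\bigr),\\
W=\Bigl\{f\in\bigoplus_{i=1}^n\alpha_i^x\,\C[x]\ \Big|\ \prod_{i:\,m_i=0}(T-\alpha_i)f\in W^\red\Bigr\}.
\end{gather*}
Here $W^\red=0$ if $V^\red=0$. Put $p(u)=\prod_{i=1}^n(u-\alpha_i)$ and $\cS_W=S_W\,p(T)^{-1}$.

\begin{lem}\label{red}
The space $W$ is well defined. It has a basis $\alpha_i^xr_i(x)$, $i=1\lc n$, with $\deg r_i=m_i$. If $l_a>0$, its discrete exponents at $-z_a$ are $J_n(1^{l_a})$. Moreover,
\begin{equation}\label{key}
\cS_W\,D_V=\prod_{a=1}^k(\theta-z_a-l_a).
\end{equation}
\end{lem}

\begin{proof}
For reduced data, this is contained in Theorems~\ref{perp} and~\ref{inverse}. In general, a space containing $u^z$ is the direct sum of $\C u^z$ and the subspace of functions vanishing at a given point of $\C^*$. The operator $\theta-z$ kills the first summand and lowers orders of vanishing by one on the second. So it changes exponents $J_d(\nu)$ to $J_{d-1}(\nu)$, with the same partition $\nu$. In the same way, $T-\alpha$ changes the discrete exponents $J_d(\nu)$ of a space containing $\alpha^x$ to $J_{d-1}(\nu)$.

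For $b\ne a$, the operator $\theta-z_a$ multiplies each monomial in $u^{z_b}\C[u]$ by a nonzero number. Hence $V^\red$ has the data of $V$ with the zero partitions deleted, and $W^\red$ is defined. For $j\ne i$, the operator $T-\alpha_i$ is a degree-preserving bijection of $\alpha_j^x\C[x]$, while its kernel on $\alpha_i^x\C[x]$ is $\C\alpha_i^x$. So the claims on the basis and the exponents pass from $W^\red$ to $W$. Finally, uniqueness of fundamental operators gives
\[
S_W=S_{W^\red}\prod_{i:\,m_i=0}(T-\alpha_i),\qquad D_V=D_{V^\red}\prod_{a:\,l_a=0}(\theta-z_a).
\]
Thus $\cS_W=\cS_{W^\red}$, and \eqref{key} follows from $\cS_{W^\red}D_{V^\red}=q_{V^\red}(\theta)$.
\end{proof}

\subsection{Bethe ansatz for the trigonometric Gaudin model}

Let $\Wr(f_1\lc f_d)=\det(\theta^{j-1}f_i)$ and $\Pi_b(u)=\prod_{i:\,m_i\ge b}(u-\alpha_i)$. Define monic polynomials $y_0\lc y_k$ by
\[
\Wr(u^{z_{a+1}}q_{a+1}\lc u^{z_k}q_k)=\mathrm{const}\cdot y_a(u)\prod_{b>a}u^{z_b}\Pi_b(u).
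\]
They are polynomials because $k-m_i$ is not an exponent of $V$ at $\alpha_i$, so the Wronskian of $k-a$ elements of $V$ vanishes there to order at least $m_i-a$. We have $y_k=1$, and $y_0=1$ by comparing degrees. Formula \eqref{factor} gives
\begin{equation}\label{DV}
D_V=(\theta-Y_1)\cdots(\theta-Y_k),\qquad
Y_a(u)=z_a+\sum_{j:\,m_j\ge a}\frac u{u-\alpha_j}+\frac{uy_{a-1}'}{y_{a-1}}-\frac{uy_a'}{y_a}.
\end{equation}

The space $V$ is \emph{Gaudin admissible} if each $y_a$, $0<a<k$, has simple roots and is coprime to $u\,p(u)\,y_{a+1}(u)$. The next statement is the standard Bethe ansatz for this model, see \cite{MV2,MaV,RV}. The normalization is that of \cite[Section~6.2]{U}, and \eqref{h} is the logarithmic derivative $\alpha_i\partial_{\alpha_i}\ln\Phi$ of the master function.

\begin{thm}\label{BAG}
If $V$ is Gaudin admissible, the roots of $y_1\lc y_{k-1}$ solve the Gaudin Bethe ansatz equations. The corresponding Bethe vector $v_V\in\mathfrak P_{kn}[\boldsymbol l,\boldsymbol m]$ satisfies $H_i(\bar\alpha,\bar z+\boldsymbol l)v_V=h_i^Vv_V$, where
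\begin{equation}\label{h}
h_i^V=\frac{m_i}2+\sum_{a=1}^{m_i}z_a+\sum_{j\ne i}\frac{\alpha_i\min(m_i,m_j)}{\alpha_i-\alpha_j}-\frac{\alpha_i\,y_{m_i}'(\alpha_i)}{y_{m_i}(\alpha_i)}.
\end{equation}
\end{thm}

\subsection{Bethe ansatz for the XXX model}

Put $\zeta_a=1-z_a-l_a$ and $\Lambda_j(x)=\prod_{a:\,l_a\ge j}(x-\zeta_a)$. Define monic polynomials $\eta_0\lc\eta_n$ by
\[
\dWr(\alpha_{i+1}^xr_{i+1}\lc\alpha_n^xr_n)=\mathrm{const}\cdot\eta_i(x-i)\prod_{j>i}\alpha_j^x\,\Lambda_j(x-j+1).
\]
To see that they are polynomials, let $l_a>0$. Since $n-l_a$ is not a discrete exponent of $W$ at $-z_a$, the evaluations at $-z_a\lc-z_a+n-l_a$ are linearly dependent on $W$. So the left side vanishes whenever $x\lc x+n-i-1$ include all these points, that is, at $x=\zeta_a+j-1$ for $i<j\le l_a$. These are the roots of the product on the right, and they are distinct. We have $\eta_n=1$, and $\eta_0=1$ by comparing degrees. Put
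\[
X_i(x)=\alpha_i\,\frac{\Lambda_i(x+1)}{\Lambda_i(x)}\,\frac{\eta_{i-1}(x+1)}{\eta_{i-1}(x)}\,\frac{\eta_i(x-1)}{\eta_i(x)},
\]
and define polynomials $E_s$ by the expansion at $x=\infty$
\begin{equation}\label{E}
\bigl(1-X_1(x)T^{-1}\bigr)\cdots\bigl(1-X_n(x)T^{-1}\bigr)\,T^n=\sum_{s\ge0}x^{-s}E_s(T).
\end{equation}
Clearly $E_0=p$. The $i$-th factor of $S_W$ in \eqref{factor} is $T-X_i(x-i+1)=T^{1-i}\bigl(1-X_i(x)T^{-1}\bigr)T^i$. Hence the operator \eqref{E} is $S_W$, and
\begin{equation}\label{SW}
\cS_W=1+x^{-1}\frac{E_1(T)}{p(T)}+x^{-2}\frac{E_2(T)}{p(T)}+\cdots.
\end{equation}

The space $W$ is \emph{XXX-admissible} if each $\eta_i(x)$, $0<i<n$, has simple roots and is coprime to $\eta_{i-1}(x+1)\,\eta_i(x+1)\,\eta_{i+1}(x)\prod_{a:\,l_a=i}(x-\zeta_a+1)$. In the next statement, the first assertion is from \cite{MV1,MV2}. The second is from \cite{MTV1}, see Proposition~B.1 there.

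\begin{thm}\label{BAX}
If $W$ is XXX-admissible, the roots of $\eta_1\lc\eta_{n-1}$ solve the XXX Bethe ansatz equations with parameters $\bar\zeta,\bar\alpha$. The corresponding Bethe vector $v_W\in\mathfrak P_{kn}[\boldsymbol l,\boldsymbol m]$ satisfies $G_i(\bar\zeta,\bar\alpha)v_W=g_i^Wv_W$, where, with $E_2$ given by \eqref{E},
\begin{equation}\label{g}
g_i^W=-\frac1{\alpha_i}\Res_{u=\alpha_i}\frac{E_2(u)}{p(u)}\,du+\sum_{j\ne i}\frac{\alpha_jm_im_j}{\alpha_i-\alpha_j}-\frac{m_i^2}2.
\end{equation}
\end{thm}

\subsection{Duality for the eigenvalues}

\begin{thm}\label{mainthm}
Let $V$ and $W$ be as in Section~\ref{VW}, with $V$ Gaudin admissible and $W$ XXX-admissible. Then $h_i^V=-g_i^W$ for $i=1\lc n$.
\end{thm}

Consider the elements of $\Psi$ of the form
\[
A=x^d+x^{d-1}A_1(T)+x^{d-2}A_2(T)+(\text{lower powers of }x),
\]
where $d\in\Z$ and $A_1,A_2$ are rational functions. For such $A$, set
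\[
\chi_i(A)=\Res_{u=\alpha_i}\Bigl(\frac{A_1(u)^2}2-A_2(u)\Bigr)\frac{du}u .
\]

\begin{lem}\label{additive}
If $A$ and $B$ are of this form, then so is $AB$, and
\[
(AB)_1=A_1+B_1,\qquad\chi_i(AB)=\chi_i(A)+\chi_i(B).
\]
\end{lem}

\begin{proof}
Let $B=x^e+\cdots$. The rule $T^rx^e=(x+r)^eT^r$ gives $A_1(T)x^e=x^eA_1(T)+e\,x^{e-1}TA_1'(T)+\cdots$. So $(AB)_1=A_1+B_1$ and $(AB)_2=A_2+B_2+A_1B_1+e\,uA_1'$. The term $A_1B_1$ cancels in $\chi_i(AB)$, and the exact form $A_1'\,du$ has no residue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By \eqref{ident} and \eqref{DV}, identity \eqref{key} reads
\[
\cS_W\,\bigl(x+Y_1(T)\bigr)\cdots\bigl(x+Y_k(T)\bigr)=\prod_{a=1}^k(x+z_a+l_a).
\]
The right side does not involve $T$, so $\chi_i$ vanishes on it. Lemma~\ref{additive} and \eqref{SW} give
\begin{equation}\label{two}
\chi_i(\cS_W)+\sum_{a=1}^k\chi_i\bigl(x+Y_a(T)\bigr)=0,\qquad
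\frac{E_1}p=\sum_{a=1}^k(z_a+l_a-Y_a)=\sum_{j=1}^nm_j\Bigl(1-\frac u{u-\alpha_j}\Bigr).
\end{equation}
It remains to recognize the two terms of the first equality. For a number $r$ and a function $c$ regular at $\alpha_i$,
\begin{equation}\label{square}
\Res_{u=\alpha_i}\frac12\Bigl(\frac{ru}{u-\alpha_i}+c(u)\Bigr)^2\frac{du}u=\frac{r^2}2+r\,c(\alpha_i).
\end{equation}
No $y_a$ vanishes at $\alpha_i$, so \eqref{square} applies to $Y_a$, with $r=1$ for $a\le m_i$ and $r=0$ for $a>m_i$. Hence
\[
\sum_{a=1}^k\chi_i\bigl(x+Y_a(T)\bigr)=\sum_{a=1}^{m_i}\biggl(\frac12+z_a+\sum_{j\ne i:\ m_j\ge a}\frac{\alpha_i}{\alpha_i-\alpha_j}+\frac{\alpha_iy_{a-1}'(\alpha_i)}{y_{a-1}(\alpha_i)}-\frac{\alpha_iy_a'(\alpha_i)}{y_a(\alpha_i)}\biggr)=h_i^V.
\]
By the second equality in \eqref{two}, formula \eqref{square} also applies to $E_1/p$, with $r=-m_i$ and $c(\alpha_i)=m_i-\sum_{j\ne i}m_j\alpha_j/(\alpha_i-\alpha_j)$. The pole of $E_2/p$ at $\alpha_i$ is at most simple, so
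\[
\chi_i(\cS_W)=-\frac{m_i^2}2+\sum_{j\ne i}\frac{\alpha_jm_im_j}{\alpha_i-\alpha_j}-\frac1{\alpha_i}\Res_{u=\alpha_i}\frac{E_2(u)}{p(u)}\,du=g_i^W.
\]
Thus the first equality in \eqref{two} is $g_i^W+h_i^V=0$.
\end{proof}

\begin{rem}
The consequence for Bethe vectors is drawn as in \cite{U}. By \cite[Theorem~4.4]{TU2}, we have $H_i(\bar\alpha,\bar z+\boldsymbol l)=-G_i(\bar\zeta,\bar\alpha)$ on $\mathfrak P_{kn}$. So $v_V$ and $v_W$ lie in one joint eigenspace of $G_1\lc G_n$. For $\zeta_a=2^aR$ and $R\to\infty$, the operators $G_i/R$ tend to $\sum_a2^a\xi_{ai}\partial_{ai}$, whose joint eigenvalues distinguish the monomials. Hence some linear combination of the $G_i$ has simple spectrum for all $(\bar z,\bar\alpha)$ outside an algebraic hypersurface. For such parameters, nonzero vectors $v_V$ and $v_W$ are proportional.
\end{rem}

\appendix
\section{Operators with a given kernel}\label{app}

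Let $f_1\lc f_d$ be meromorphic functions with $\dWr(f_1\lc f_d)\not\equiv0$. By Casorati's classical criterion, this means that they are linearly independent over the field of $1$-periodic meromorphic functions. So every subfamily also has a nonzero discrete Wronskian. Put
\[
w_i=\dWr(f_{i+1}\lc f_d),\qquad w_d=1,\qquad\rho_i=w_{i-1}/w_i,\qquad S_if=\dWr(f_{i+1}\lc f_d,f)/w_i.
\]
The operator $S_i$ is monic of order $d-i$ and kills $f_{i+1}\lc f_d$. If the $f_j$ are quasi-exponentials, the exponential factors cancel, and the coefficients of $S_i$ are rational.

An operator of order less than $d$ that kills $f_1\lc f_d$ is zero, since $w_0\ne0$. Hence $S=S_0$ is the only monic operator of order $d$ that kills them. By division with remainder, every operator that kills them has the form $CS$ with a unique $C$.

Since $S_if_i=\pm\rho_i$, uniqueness gives $S_{i-1}=\bigl(T-(T\rho_i)/\rho_i\bigr)S_i$. The same arguments apply to linearly independent holomorphic functions of $u$, with $\theta$ and $\Wr$ in place of $T$ and $\dWr$, and produce an operator $D=\theta^d+\cdots$. Thus
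\begin{equation}\label{factor}
S=\Bigl(T-\frac{T\rho_1}{\rho_1}\Bigr)\cdots\Bigl(T-\frac{T\rho_d}{\rho_d}\Bigr),\qquad
D=\Bigl(\theta-\frac{\theta\rho_1}{\rho_1}\Bigr)\cdots\Bigl(\theta-\frac{\theta\rho_d}{\rho_d}\Bigr).
\end{equation}

\end{document}
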